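# Positive energy by greedy reflections: a short proof of a theorem of Marquis and Neeb

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marquis and Neeb proved that, for a bounded discrete weight of a locally finite split simple Lie algebra, a character has positive energy if and only if it is the sum of a minimal energy character and a summable character. We give a one-page proof that treats all types at once. We repeatedly reflect the character in a root on which minimality fails by nearly the largest amount. The distance travelled in $\ell^1$ is controlled by the energy lost, so the process converges, and its limit has minimal energy. The argument also bounds the summable part and extends the difficult implication to unbounded integral weights.

## 1. The theorem

### Setting

Let $\mathfrak g$ be an infinite-dimensional locally finite split simple complex Lie algebra, with root system $\Delta$ and Weyl group $W$. We use the standard coordinates in which the theorem is formulated in [MN16]; see [LN, §§8–9].

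For an infinite set $J$, let $\mathbb R^J$ be the space of real functions on $J$, and let $e_j$ be the indicator function of $j$. Write $\langle x,y\rangle=\sum_j x(j)y(j)$ whenever the sum converges absolutely. For a suitable $J$, the root system $\Delta$ is one of

$$
\begin{aligned}
A_J&=\{e_i-e_j: i\ne j\}, & D_J&=\{\pm e_i\pm e_j: i\neq j\},\\
B_J&=D_J\cup\{\pm e_j: j\in J\}, & C_J&=D_J\cup\{\pm 2e_j: j\in J\}.
\end{aligned}
$$

The coroots $\alpha^\vee=2\alpha/\langle\alpha,\alpha\rangle$ satisfy $\|\alpha^\vee\|_1\le 2$. The group $W$ is generated by the reflections

$$
s_\alpha x=x-\langle x,\alpha\rangle\alpha^\vee=x-\langle x,\alpha^\vee\rangle\alpha .
$$

A *weight* is given by its coordinate function $\lambda\in\mathbb R^J$. It is *integral* if $\langle\lambda,\alpha^\vee\rangle\in\mathbb Z$ for all $\alpha\in\Delta$. It is *discrete and bounded* if it takes finitely many values. This is the sense in which the hypothesis is used in [MN16] and restated in [MN17, §2]; see also Remark 5.

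A *character* is a homomorphism $\mathbb Z[\Delta]\to\mathbb R$. Since $\mathbb R$ is divisible, every character extends to $\bigoplus_j\mathbb Ze_j$, so it has the form $\langle\chi,\cdot\rangle$ with $\chi\in\mathbb R^J$. It is *summable* if $\chi$ can be chosen in $\ell^1(J)$. Put

$$
E_\lambda(\chi):=\inf_{w\in W}\langle\chi,w\lambda-\lambda\rangle=\inf_{w\in W}\langle\lambda,w\chi-\chi\rangle\ \in[-\infty,0]. \tag{1}
$$

Each $w$ acts orthogonally on finitely many coordinates and fixes the others. Hence $\langle\chi,w\lambda-\lambda\rangle=\langle\lambda,w^{-1}\chi-\chi\rangle$, and the two infima agree. Since $w\lambda-\lambda\in\operatorname{span}_{\mathbb R}\Delta$, the value $E_\lambda(\chi)$ does not depend on the function $\chi$ chosen to represent the character.

A character has *positive energy* if $E_\lambda(\chi)>-\infty$, and *minimal energy* if $E_\lambda(\chi)=0$. For the unitary module of highest weight $\lambda$, the value $E_\lambda(\chi)$ is the infimum of the spectrum of the Hamiltonian defined by $\chi$ [MN16, §1].

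**Theorem 1** (Marquis–Neeb [MN16]). *Let $\lambda$ be discrete and bounded. For a character $\chi$, the following are equivalent:*

*(i) $E_\lambda(\chi)>-\infty$;*

*(ii) $\chi=\chi_{\min}+\chi_{\rm sum}$, where $E_\lambda(\chi_{\min})=0$ and $\chi_{\rm sum}$ is summable.*

### Previous work

The substance of the theorem is (i)⇒(ii). The only earlier proof I know is the original one [MN16, §§3–5]; the sequel [MN17] quotes the result. That proof has four stages:

1. It analyses the accumulation points of $\chi$ on each level set of $\lambda$ (§§3–4).
2. It constructs separating thresholds to settle type $A$ (Theorem 5.10).
3. It reduces type $B$ to type $A$ (Lemma 5.11 and Theorem 5.12).
4. It reduces type $D$ to type $B$ by a further case analysis (Lemmas 5.6–5.8).

The elementary test for minimal energy, Lemma 3 below, was known earlier. See Hofmann–Neeb [HN, Corollary 3.2] and, for finite reflection groups, [BN, Lemma B.1]. We include its proof.

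### What is new

We replace all four stages by one recursion and one telescoping inequality. There is no distinction between types, no analysis of level sets and no compactness argument. The only outside input is a textbook fact about reduced words in finite Weyl groups.

The argument proves more than (i)⇒(ii). Let

$$
P_\lambda=\{\alpha\in\Delta:\langle\lambda,\alpha^\vee\rangle>0\}.
$$

Say that $\lambda$ has *gap* $\delta>0$ if $\langle\lambda,\alpha^\vee\rangle\ge\delta$ for all $\alpha\in P_\lambda$. Every integral weight, bounded or not, has gap $1$.

**Theorem 2.** *Let $\lambda\in\mathbb R^J$ have gap $\delta>0$, and suppose $E_\lambda(\chi)>-\infty$. Then there is $\sigma\in\ell^1(J)$ with*

$$
E_\lambda(\chi-\sigma)=0\qquad\text{and}\qquad\|\sigma\|_1\le \frac{2}{\delta}\,|E_\lambda(\chi)|.
$$

Neither the norm bound nor the unbounded case appears in [MN16]. Section 2 contains the complete proofs of Theorems 1 and 2. Section 3 adds an exact formula for $E_\lambda(\chi)$ and is not needed for either theorem.

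The idea of taking nearly best steps, and bounding their total length by the decrease of a function, comes from the usual proof of Ekeland's variational principle [E]. Moving a vector towards a chamber by successive reflections is classical in finite rank; compare Mozes's numbers game [M]. We use no result from either source.

## 2. The proof

We recall a standard fact about a finite root system with a chosen set of positive roots. If $\lambda$ is dominant, then $\lambda-w\lambda$ is a nonnegative combination of positive roots, for every $w$ in the Weyl group. Indeed, a reduced expression $w=s_{\beta_1}\cdots s_{\beta_r}$ in simple reflections gives

$$
\lambda-w\lambda=\sum_{k=1}^r\langle\lambda,\beta_k^\vee\rangle\; s_{\beta_1}\cdots s_{\beta_{k-1}}\beta_k,
$$

and the roots $s_{\beta_1}\cdots s_{\beta_{k-1}}\beta_k$ are positive [H, §§1.6–1.7].

**Lemma 3.** *Let $\lambda,\eta\in\mathbb R^J$. If $\langle\eta,\alpha\rangle\le0$ for all $\alpha\in P_\lambda$, then $E_\lambda(\eta)=0$.*

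*Proof.* Any given $w\in W$ lies in the Weyl group of the finite root system $\Delta\cap\mathbb R^F$, for some finite $F\subset J$. Restrict $\lambda$ and $\eta$ to $F$, and choose the positive roots so that $\lambda-\eta$ is dominant.

Let $\alpha$ be a positive root. The numbers $\langle\lambda,\alpha\rangle$ and $\langle-\eta,\alpha\rangle$ have nonnegative sum. By the hypothesis, applied to $\pm\alpha$, they also have nonnegative product. Hence both are nonnegative, so $\lambda$ and $-\eta$ are dominant. The fact above now gives

$$
\langle\eta,w\lambda-\lambda\rangle=\langle-\eta,\lambda-w\lambda\rangle\ge0,
$$

with equality for $w=1$. ∎

**Proof of Theorem 2.** For $x\in\mathbb R^J$, put

$$
m(x)=\sup_{\alpha\in P_\lambda}\min\{1,\langle x,\alpha\rangle\}\in[-\infty,1].
$$

By Lemma 3, $m(x)\le 0$ implies $E_\lambda(x)=0$.

Start with $\chi_0=\chi$. If $m(\chi_n)\le0$, stop. Otherwise choose $\alpha_n\in P_\lambda$ with

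$$
t_n:=\langle\chi_n,\alpha_n\rangle\ge\tfrac12\, m(\chi_n)>0,
$$

and reflect:

$$
\chi_{n+1}:=s_{\alpha_n}\chi_n=\chi_n-t_n\alpha_n^\vee .
$$

Since $\chi_n\in W\chi$, the gap condition and (1) give

$$
\delta\sum_{k<n}t_k\;\le\;\sum_{k<n}t_k\langle\lambda,\alpha_k^\vee\rangle\;=\;\langle\lambda,\chi-\chi_n\rangle\;\le\;-E_\lambda(\chi). \tag{2}
$$

As $\|\alpha_k^\vee\|_1\le2$, the finite or infinite sum $\sigma=\sum_k t_k\alpha_k^\vee$ converges absolutely in $\ell^1(J)$, and $\|\sigma\|_1\le 2|E_\lambda(\chi)|/\delta$.

It remains to show that $\eta:=\chi-\sigma$ satisfies $m(\eta)\le0$. If the process stops at step $n$, then $\eta=\chi_n$ and this is the stopping condition. Otherwise $t_n\to0$ and $\|\chi_n-\eta\|_1\to0$. For every $\alpha\in P_\lambda$ we then have

$$
\min\{1,\langle\eta,\alpha\rangle\}=\lim_{n\to\infty}\min\{1,\langle\chi_n,\alpha\rangle\}\le\lim_{n\to\infty}2t_n=0 .
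$$

So $m(\eta)\le 0$ in this case too. ∎

**Proof of Theorem 1.** Since $\lambda$ takes finitely many values, so does the function $\alpha\mapsto\langle\lambda,\alpha^\vee\rangle$. Thus $\lambda$ has a gap, and Theorem 2 gives (i)⇒(ii).

Conversely, let $\lambda$ be any bounded weight. For $\sigma\in\ell^1(J)$ and $w\in W$ we have $|\langle\sigma,w\lambda-\lambda\rangle|\le2\|\lambda\|_\infty\|\sigma\|_1$. Therefore

$$
E_\lambda(\eta)=0\quad\Longrightarrow\quad E_\lambda(\eta+\sigma)\ge-2\|\lambda\|_\infty\|\sigma\|_1 . \tag{3}
$$

This estimate, which is also the one used in [MN16], gives (ii)⇒(i). ∎

## 3. Complements

The recursion makes sense for every $\chi$, whether or not it has positive energy. It computes $E_\lambda(\chi)$ exactly, and so gives a criterion for positive energy that applies to all integral weights.

**Proposition 4.** *Let $\lambda\in\mathbb R^J$ have a gap, and let $\chi\in\mathbb R^J$. For any choice of the roots $\alpha_k$ allowed in the recursion,*

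$$
E_\lambda(\chi)=-\sum_k t_k\langle\lambda,\alpha_k^\vee\rangle\ \in[-\infty,0].
$$

*In particular, $\chi$ has positive energy if and only if this sum is finite. For the decomposition constructed in the proof of Theorem 1, $E_\lambda(\chi)=-\langle\lambda,\sigma\rangle$.*

*Proof.* Let $S=\sum_k t_k\langle\lambda,\alpha_k^\vee\rangle$. By (2), $E_\lambda(\chi)\le-S$, so we may assume $S<\infty$. Then $\sum_k t_k<\infty$. As in the proof of Theorem 2, $\eta=\chi-\sum_k t_k\alpha_k^\vee$ satisfies $\langle\eta,\alpha\rangle\le0$ for all $\alpha\in P_\lambda$.

Fix $w\in W$. Let $f(a)=\max\{-R,\min\{R,a\}\}$ and $\mu=f\circ\lambda$, with $R>0$ so large that $w\mu-\mu=w\lambda-\lambda$. Since $f$ is odd, for each root $\alpha$ there are $a,b\in\{0\}\cup\{\pm\lambda(j):j\in J\}$ with

$$
\langle\lambda,\alpha^\vee\rangle=a-b,\qquad \langle\mu,\alpha^\vee\rangle=f(a)-f(b).
$$

Since $f$ is nondecreasing and $1$-Lipschitz, $\langle\mu,\alpha^\vee\rangle$ lies between $0$ and $\langle\lambda,\alpha^\vee\rangle$. It follows that $\langle\mu,\chi-\chi_n\rangle\le S$. It also follows that $P_\mu\subseteq P_\lambda$, so $E_\mu(\eta)=0$ by Lemma 3.

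Using $W\chi_n=W\chi$ in (1), and then (3) for the bounded weight $\mu$, we obtain

$$
\langle\chi,w\lambda-\lambda\rangle\;\ge\;E_\mu(\chi)\;=\;E_\mu(\chi_n)-\langle\mu,\chi-\chi_n\rangle\;\ge\;-2R\,\|\chi_n-\eta\|_1-S .
$$

Let $n\to\infty$, or take the last $n$ if the process stops. This gives $\langle\chi,w\lambda-\lambda\rangle\ge-S$ for every $w$, and hence $E_\lambda(\chi)=-S$. Finally, if $\lambda$ is bounded, then $\langle\lambda,\cdot\rangle$ is continuous on $\ell^1(J)$, so $S=\langle\lambda,\sigma\rangle$. ∎

**Remark 5.** The proof separates the two hypotheses of Theorem 1: (i)⇒(ii) uses only the gap, and (ii)⇒(i) uses only boundedness. Neither can simply be dropped. Take $\Delta=A_J$ with $J=\{1,2,\dots\}$.

* Let $\lambda(j)=j$ and $\chi=-e_1$. Then $\chi$ is summable, but the transposition $w=(1\ n)$ gives $\langle\chi,w\lambda-\lambda\rangle=1-n$. So (ii) holds and (i) fails.

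* Let $\lambda(j)=2^{-j}$ and $\chi(j)=(-1)^j$. Then $E_\lambda(\chi)\ge-2\|\chi\|_\infty\|\lambda\|_1=-2$, so (i) holds. Testing on transpositions shows that every $\eta$ of minimal energy is nondecreasing. Thus (ii) would force $\liminf_j\bigl(\chi(j+1)-\chi(j)\bigr)\ge0$, which is false.

The second example also shows that "discrete" in Theorem 1 must mean that the set of values of $\lambda$ has no accumulation point in $\mathbb R$. For bounded $\lambda$, this says exactly that the set of values is finite.
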